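\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ep}{\hfill{\vrule height 8pt width 6pt depth 0pt}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Spectral Transition\\ for Random Quantum Walks on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
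We give an elementary and self-contained proof of the spectral transition found by Hamza and Joye for random quantum walks on the homogeneous tree of degree $q\geq 3$. The spectrum is almost surely pure point when the coin matrix lies in one open subset of $U(q)$, and purely absolutely continuous when it lies in another. Localization, including the fractional moment estimate with arbitrary decay rate, follows because a self-avoiding path cannot stay on a finite cycle. Delocalization follows because the walk is a strict contraction in a suitable weighted norm. The proof covers all fractional exponents $s<1$, and gives a delocalization radius independent of $q$.
\end{abstract}

\section{Introduction}

A quantum walk is a unitary operator that moves a particle with an internal state, the coin, between neighboring vertices of a graph; see the reviews \cite{Ke, V-A}. A static random environment is modeled by attaching independent phases to the basis vectors. On the homogeneous tree of degree $q\geq 3$, Hamza and Joye \cite{HJ} introduced such a walk $U_\omega(C)$, with a coin matrix $C\in U(q)$ as parameter. Their main result is a transition similar to that of the Anderson model on trees \cite{AM, Kl}. For $C$ near certain permutation matrices, fractional moments of the Green function decay at any prescribed exponential rate and the spectrum is almost surely pure point. For $C$ near certain others, it is purely absolutely continuous for every $\omega$.

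The fractional moment method of Aizenman and Molchanov \cite{AM} was brought to random unitary operators in \cite{J1, HJS}, and applied to network models and quantum walks in \cite{ABJ1, J2, HJ, Sa}. The proof in \cite{HJ} has four steps. It builds boundary conditions that preserve unitarity, estimates the finite volume resolvent perturbatively, passes to infinite volume by resampling, and iterates. The a priori bound and the passage to pure point spectrum are taken from \cite{HJS}. Recently Joye, Schaefer and Warzel \cite{JSW} proved dynamical localization at strong disorder on general graphs, using unitary finite volume restrictions and eigenfunction correlators. They need only one random phase per vertex, a setting our argument does not cover. On the delocalized side, \cite{HJ} counts closed paths. Commutator methods were later developed for network models in \cite{ABJ2}, and in \cite{Ti} for walks on trees of odd degree whose coin is asymptotically diagonal.

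In this paper we reprove the main result of \cite{HJ}, using only the spectral theorem and elementary analysis. For localization, we give up the unitarity of the restrictions and simply delete basis vectors. What remains is a contraction that does not depend on the deleted phases, and this is all that the averaging needs. Deleting the visited vectors one at a time bounds the fractional moments by a sum over self-avoiding paths. The large matrix elements of $U_\omega(C)$ run along cycles of length at most some $N$, so such a path meets a small matrix element at least once every $N$ steps. This gives Theorem \ref{fme} and Corollary \ref{pp}, without any of the four steps above. For delocalization, we write down a height function that increases along the large matrix elements and drops by at most $3$ along the small ones. Proposition \ref{ac} then reduces to a norm estimate at one vertex, for both parities of $q$. It also avoids a counting step in the arXiv version of \cite{HJ} which fails as stated, see Remark \ref{gap}.

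Several ingredients are known, and are proved here only for completeness. The self-avoiding expansion goes back to Anderson \cite{An}, and we follow the form it takes for self-adjoint operators in \cite{Hu, Ta, Sc}. Lemma \ref{ident} is the renewal equation and the bound on first return amplitudes of \cite{GVWW, BGVW}. The bound of a second moment by a fractional moment in Corollary \ref{pp} is due to Graf \cite{Gr}, and to \cite{HJS} for unitary operators. Conjugation by exponential weights is the device of Combes and Thomas \cite{CT}. Our contribution is to run the expansion on contractions, where self-avoidance itself supplies the small parameter, and to construct the height function.

Section \ref{setup} recalls the model. Sections \ref{secloc} and \ref{secdeloc} treat localization and delocalization, and the path expansion is carried out in the Appendix. We do not revisit the finer spectral diagrams drawn in \cite{HJ} for $q=3,4$.

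\section{General Setup}\label{setup}

Let $q\geq 3$ and $A_q=\{a_1,\dots,a_q\}$, with indices taken modulo $q$. The tree $\cT_q$ is the Cayley graph of the group generated by $A_q$ with the relations $a_ja_{j+q/2}=e$ if $q$ is even, and $a_j^2=e$ if $q$ is odd. The neighbors of $x$ are the sites $xa_j$. We write $d$ for the graph distance, and call $x$ even or odd according to the parity of $d(e,x)$.

The Hilbert space $\cK_q=l^2(\cT_q)\otimes\C^q$ has the orthonormal basis
\[
\cB=\{x\otimes a \ :\ x\in\cT_q,\ a\in A_q\},
\]
whose elements we call {\em states}. We put $d(x\otimes a,y\otimes b)=d(x,y)$, and $M(v,u)=\bra v|Mu\ket$ for an operator $M$ and states $u,v$. The shift $S$ permutes the states by
\begin{equation}\label{shift}
S\,x\otimes a_j=xa_{j+k(x)}\otimes a_j,\qquad
k(x)=\begin{cases}0& q\text{ even},\\ 1& q\text{ odd, $x$ even},\\ 2& q\text{ odd, $x$ odd}.\end{cases}
\end{equation}
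Let $\{\omega_u\}_{u\in\cB}$ be i.i.d.\ on the torus $\T$ with law $d\nu=l(\theta)d\theta$, $l\in L^\infty(\T)$, and let $\D_\omega u=e^{i\omega_u}u$. The random quantum walk of \cite{HJ} with coin matrix $C\in U(q)$ is
\[
U=U_\omega(C)=\D_\omega S(\I\otimes C).
\]
For $u=x\otimes a$, the element $U(w,u)$ vanishes unless $w$ is one of the $q$ states $S(x\otimes b)$, $b\in A_q$. For these,
\begin{equation}\label{entries}
d(w,u)=1\quad\text{and}\quad |U(w,u)|=|C_{ba}|\leq 1.
\end{equation}
In particular the moduli $|U(w,u)|$ are not random.

The law $\nu$ enters only through two bounds, valid for $f\in\C$ with $|f|<1$ and for $0<s<1$:
\begin{equation}\label{int}
\int_\T\frac{d\nu(\theta)}{|1-e^{i\theta}f|^s}\leq c_s:=\|l\|_\infty\int_0^{2\pi}\frac{d\theta}{|\sin\theta|^s},
\qquad
\int_\T\frac{d\nu(\theta)}{|1-e^{i\theta}f|^2}\leq\frac{2\pi\|l\|_\infty}{1-|f|^2}.
\end{equation}
The first follows from $|1-re^{i\theta}|\geq|\sin\theta|$ for real $r$, and the second from Parseval's identity. Note that $1\leq c_s<\infty$.

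\subsection{Spectral Criteria}

The numbers $U^n(u,u)$, $n\in\Z$, are the Fourier coefficients of the spectral measure of $u$. If they are absolutely summable for each state $u$, these measures have continuous densities and $U$ is purely absolutely continuous.

For the point spectrum we use Wiener's argument. For $0<r<1$ set
\[
p_r(v,u)=(1-r^2)\sum_{n\geq0}r^{2n}|U^n(v,u)|^2 .
\]
Let $\mu$ be the complex measure on the unit circle $\U$ with $U^n(v,u)=\int\lambda^nd\mu(\lambda)$. Then $p_r(v,u)$ is the integral of $(1-r^2)/(1-r^2\lambda\overline{\lambda'})$ against $d\mu(\lambda)\,d\overline\mu(\lambda')$. This kernel is bounded by $1$ and tends to the indicator of $\{\lambda=\lambda'\}$ as $r\uparrow1$. Hence $p_r(v,u)\to\sum_\lambda|P_\lambda(v,u)|^2$, where the $P_\lambda$ are the eigenprojectors of $U$. With $P^{pp}=\sum_\lambda P_\lambda$, we get
\begin{equation}\label{wiener}
\sum_{v\in\cB}p_r(v,u)=1,\qquad \sum_{v\in\cB}\ \lim_{r\uparrow1}p_r(v,u)=\|P^{pp}u\|^2 .
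\end{equation}

\subsection{Permutation Matrices}

Given a permutation $\pi$ of $A_q$ and a diagonal unitary matrix $\Phi$, let $C^\Phi_\pi=\Phi\sum_a|\pi(a)\ket\bra a|$. Up to a phase, $U_\omega(C_\pi^\Phi)$ sends each state $u$ to the state $\tau(u)$, where $\tau$ is the permutation of $\cB$ given by
\[
\tau(x\otimes a)=S(x\otimes\pi(a)).
\]
Following \cite{HJ}, we call $C_\pi^\Phi$ {\em fully localizing}, and write $C_\pi^\Phi\in\Lambda$, if the cyclic subspaces generated by the states under $U_\omega(C_\pi^\Phi)$ are finite dimensional. This means that all orbits of $\tau$ are finite. Since $\tau$ commutes with left multiplication by even elements of $\cT_q$, the length of the orbit of $x\otimes a$ depends only on $a$ and on the parity of $x$. So for $C_\pi^\Phi\in\Lambda$ the orbits have a maximal length $N<\infty$.

The following examples, from \cite{HJ}, show that $\Lambda$ is never empty.

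\begin{lem}\label{examples}
Let $\pi(a)=a^{-1}$ if $q$ is even, and $\pi(a_j)=a_{j+1}$ if $q$ is odd. Then $C_\pi^\Phi\in\Lambda$.
\end{lem}
{\bf Proof:} For $q$ even, $\tau(x\otimes a)=xa^{-1}\otimes a^{-1}$, so $\tau^2$ is the identity. For $q$ odd and $x$ odd, (\ref{shift}) gives
\[
x\otimes a_j\ \mapsto\ xa_{j+3}\otimes a_{j+1}\ \mapsto\ x\otimes a_{j+2},
\]
so $\tau^{2q}$ fixes $x\otimes a_j$. Every orbit contains a state at an odd site. \ep

\section{Strong Disorder Localization}\label{secloc}

Fix $C\in U(q)$ and $z\in\C$ with $|z|<1$, and put $T=zU$. For a finite set $X\subset\cB$, let $Q_X$ be the orthogonal projector onto the orthogonal complement of $X$, and define
\[
R_X=(\I-Q_XT)^{-1}=\sum_{n\geq0}(Q_XT)^n,\qquad R=R_\emptyset .
\]
Thus $R_X(v,u)$ is the sum over the paths from $u$ to $v$ that avoid $X$ after time $0$. We write $X+u$ for $X\cup\{u\}$. Two properties are immediate:
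\begin{itemize}
\item $R_X$ does not depend on the phases $\omega_u$ with $u\in X$, because $Q_X\D_\omega$ does not;
\item $R_X(v,u)=\delta_{vu}$ whenever $v\in X$.
\end{itemize}

\begin{lem}\label{ident}
For $u\in X$,
\begin{equation}\label{flux}
\sum_{v\in X}|(TR_X)(v,u)|^2=1-(1-|z|^2)\|R_Xu\|^2<1 .
\end{equation}
For $v\notin X$ and any state $u$,
\begin{equation}\label{res}
R_Xu=R_{X+v}\,u+(TR_{X+v})(v,u)\,R_Xv .
\end{equation}
Consequently, for $u\notin X$,
\begin{equation}\label{renew}
R_Xu=\frac{R_{X+u}\,u}{1-e^{i\omega_u}f},\qquad f=e^{-i\omega_u}(TR_{X+u})(u,u),
\end{equation}
where $|f|<1$, and neither $f$ nor $R_{X+u}$ depends on $\omega_u$.
\end{lem}
{\bf Proof:} For $u\in X$, the vector $g=R_Xu$ is the orthogonal sum $u+Q_XTg$. Hence
\[
\|g\|^2=1+\|Q_XTg\|^2=1+|z|^2\|g\|^2-\sum_{v\in X}|\bra v|Tg\ket|^2,
\]
which is (\ref{flux}). Equation (\ref{res}) is the resolvent identity $R_X-R_{X+v}=R_X|v\ket\bra v|TR_{X+v}$ applied to $u$. Taking $v=u$ gives (\ref{renew}). Finally $|f|<1$ by (\ref{flux}), and $f=z\bra u|S(\I\otimes C)R_{X+u}\,u\ket$ does not involve $\omega_u$. \ep

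\begin{lem}\label{average}
For $0<s<1$, $u\notin X$ and any state $v$,
\[
\E|R_X(v,u)|^s\ \leq\ c_s\,\E|R_{X+u}(v,u)|^s\ \leq\ c_s^2 .
\]
\end{lem}
{\bf Proof:} The first inequality follows by integrating over $\omega_u$ in (\ref{renew}) and using (\ref{int}). For the second, let $Y=X+u$. If $v\in Y$, then $|R_Y(v,u)|\leq1\leq c_s$. If $v\notin Y$, then $R_{Y+v}(v,u)=0$, so (\ref{res}) and (\ref{flux}) give
\[
|R_Y(v,u)|=|(TR_{Y+v})(v,u)|\,|R_Y(v,v)|\leq|R_Y(v,v)| .
\]
By the first inequality, $\E|R_Y(v,v)|^s\leq c_s\,\E|R_{Y+v}(v,v)|^s=c_s$. \ep

For $\zeta\notin\U$, let $G(v,u;\zeta)=\bra v|(U_\omega(C)-\zeta)^{-1}u\ket$ be the Green function. Iterating Lemma \ref{average} along a path, which we do in the Appendix, gives the following estimate. It is stated in \cite{HJ} for $s<1/3$ and, when $\gamma>0$, for $d(u,v)>2$.

\begin{thm}\label{fme}
Let $C_\pi^\Phi\in\Lambda$, with maximal orbit length $N$. For $0<s<1$ and $\gamma>0$ put
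\[
\eps=(qc_se^{\gamma})^{-N/s},\qquad K=qc_s^2e^{\gamma}\eps^{-s}.
\]
Then for all $C\in U(q)$ with $\|C-C_\pi^\Phi\|\leq\eps$, all $\zeta\notin\U$ and all states $u,v$,
\[
\E|G(v,u;\zeta)|^s\leq Ke^{-\gamma d(u,v)} .
\]
Moreover, $\E|G(v,u;\zeta)|^s\leq qc_s^2$ holds for every $C\in U(q)$.
\end{thm}

\begin{cor}\label{pp}
If $\gamma>\ln(q-1)$ in Theorem \ref{fme} and $\|C-C_\pi^\Phi\|\leq\eps$, then $U_\omega(C)$ has pure point spectrum almost surely.
\end{cor}
{\bf Proof:} Fix a state $u$ and let $1/2\leq|z|<1$. Put $g=R_{\{u\}}u$ and $g_v=\bra v|g\ket$. By (\ref{renew}) and (\ref{flux}),
\[
R(v,u)=\frac{g_v}{1-e^{i\omega_u}f},\qquad 1-|f|^2=(1-|z|^2)\|g\|^2 .
\]
Since $g_u=1$, we have $|g_v|/\|g\|\leq\min(1,|g_v|)$. Integrating over $\omega_u$ with the second bound in (\ref{int}) therefore gives
\[
(1-|z|^2)\,\E|R(v,u)|^2\leq2\pi\|l\|_\infty\,\E\frac{|g_v|^2}{\|g\|^2}\leq2\pi\|l\|_\infty\,\E|g_v|^s .
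\]
As $R=-z^{-1}(U-z^{-1})^{-1}$, we have $|g_v|\leq2|R(v,u)|\leq4|G(v,u;1/z)|$, so Theorem \ref{fme} applies to the right side. Now average over the circle $|z|=r$. By Parseval's identity for $R=\sum_nz^nU^n$,
\[
\E\,p_r(v,u)\leq8\pi\|l\|_\infty Ke^{-\gamma d(u,v)},\qquad 1/2\leq r<1 .
\]
There are $q^2(q-1)^{n-1}$ states at distance $n\geq1$ from $u$, so this bound is summable in $v$. Since also $0\leq p_r\leq1$, dominated convergence and (\ref{wiener}) give
\[
\E\|P^{pp}u\|^2=\sum_v\lim_{r\uparrow1}\E\,p_r(v,u)=\lim_{r\uparrow1}\sum_v\E\,p_r(v,u)=1 .
\]
Thus $P^{pp}u=u$ almost surely, for each of the countably many states $u$. \ep

\section{Weak Disorder Delocalization}\label{secdeloc}

In this section $\omega$ is arbitrary, and
\begin{equation}\label{pi}
\pi=\mathrm{Id}\ \text{ for $q$ odd},\qquad \pi=(12\cdots q):a_j\mapsto a_{j+1}\ \text{ for $q$ even}.
\end{equation}

\subsection{A Height Function}

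As in the scattering description of quantum walks (see \cite{JSW}), we view states as directed edges. For neighbors $y$ and $x$, let $(y\to x)$ be the unique state of the form $S(y\otimes a)$ that sits at $x$. Every state arises exactly once in this way. Let $\cI_x$ be the span of the $q$ edges entering $x$, and $\cO_x$ the span of the $q$ edges leaving $x$. Then
\[
\cI_x=|x\ket\otimes\C^q,\qquad\cO_x=S\cI_x,\qquad\cK_q=\bigoplus_x\cI_x=\bigoplus_x\cO_x .
\]
In particular $\tau(y\to x)=(x\to\rho_x(y))$ for a permutation $\rho_x$ of the neighbors of $x$. From (\ref{shift}) and (\ref{pi}) we read off
\[
\rho_x:\quad
\begin{cases}
xa_{j+q/2}\mapsto xa_{j+1}& q\text{ even},\\
xa_{j+2}\mapsto xa_{j+1}& q\text{ odd, $x$ even},\\
xa_{j+1}\mapsto xa_{j+2}& q\text{ odd, $x$ odd}.
\end{cases}
\]
In every case $\rho_x^2$ shifts the index by $\pm2$ modulo $q$. Since $q\geq3$,
\begin{equation}\label{nofix}
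\text{neither $\rho_x$ nor $\rho_x^2$ has a fixed point.}
\end{equation}
This is the only property of $\pi$ that we use.

\begin{lem}\label{height}
There are functions $h:\cB\to\Z$ and $m:\cT_q\to\Z$ such that

(i) $h(\tau(u))\geq h(u)+1$ for every state $u$;

(ii) $h(y\to x)\leq m(x)$ and $h(x\to y)\geq m(x)-3$ for all neighbors $x,y$.
\end{lem}
{\bf Proof:} Root the tree at $e$. For $x\neq e$, let $x^-$ be the parent of $x$ and let $x^+=\rho_x(x^-)$, which is a child of $x$ by (\ref{nofix}). Call a neighbor of $x$ {\em ordinary} if it is neither $x^-$ nor $x^+$; all neighbors of $e$ are ordinary. Define $m$ recursively by $m(e)=0$, $m(x^+)=m(x)+1$, and $m(y)=m(x)-1$ for each ordinary neighbor $y$ of $x$. For $y\neq e$, set
\[
h(y^-\to y)=m(y),\qquad h(y\to y^-)=m(y)-3 .
\]
The edges at a site $x$ then have the following heights:
\[
\begin{array}{c|ccc}
 & y=x^- & y=x^+ & y\text{ ordinary}\\ \hline
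h(y\to x)-m(x) & 0 & -2 & -4\\
h(x\to y)-m(x) & -3 & 1 & -1
\end{array}
\]
This proves (ii). For (i), follow $h-m(x)$ from $u=(y\to x)$ to $\tau(u)=(x\to\rho_x(y))$. If $y=x^-$, it goes from $0$ to $1$. If $y=x^+$, then $\rho_x(y)$ is ordinary by (\ref{nofix}), and it goes from $-2$ to $-1$. If $y$ is ordinary, it goes from $-4$ to at least $-3$. \ep

\subsection{Delocalization close to $C_\pi^\Phi$}

The next statement contains the two delocalization results of \cite{HJ}, where the radius is $1/(4q^2(q-1))\leq1/72$.

\begin{prop}\label{ac}
Let $q\geq3$, let $\pi$ be given by (\ref{pi}), and let $\Phi$ be any diagonal unitary matrix. If $C\in U(q)$ and $\|C-C_\pi^\Phi\|\leq1/10$, then $U_\omega(C)$ has purely absolutely continuous spectrum for every $\omega$.
\end{prop}
{\bf Proof:} Let $U_0=U_\omega(C_\pi^\Phi)$ and $Wu=(3/4)^{h(u)}u$. We work on finite linear combinations of states, a space preserved by $U$, $U_0$ and $W^{\pm1}$.

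The operator $WU_0W^{-1}$ sends each state $u$ to a multiple of $\tau(u)$, and by (i) the coefficient has modulus at most $3/4$. So its norm is at most $3/4$.

The difference $U-U_0=\D_\omega S(\I\otimes(C-C_\pi^\Phi))$ maps each $\cI_x$ into $\cO_x$, with norm at most $1/10$. By (ii), $W^{-1}$ has norm at most $(4/3)^{m(x)}$ on $\cI_x$, and $W$ has norm at most $(3/4)^{m(x)-3}$ on $\cO_x$. Both families of subspaces are orthogonal, so $W(U-U_0)W^{-1}$ has norm at most $(4/3)^3/10$. Altogether
\[
\|WUW^{-1}\|\leq\frac34+\frac1{10}\Big(\frac43\Big)^3=\frac{533}{540}<1 .
\]
Since $W$ is diagonal, for every state $u$ and all $n\geq0$,
\[
|U^{-n}(u,u)|=|U^n(u,u)|=|(WUW^{-1})^n(u,u)|\leq(533/540)^n .
\]
These coefficients are summable, which proves the claim. \ep

\begin{rem}
The estimate is made site by site. It therefore holds unchanged for site dependent coins $C(x)\in U(q)$ with $\|C(x)-C_\pi^{\Phi(x)}\|\leq1/10$ for all $x$.
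\end{rem}

\begin{rem}\label{gap}
Section 4.1 of the arXiv version of \cite{HJ} asserts that, for $q$ odd, a closed path of length $2n$ uses at most $n$ diagonal elements of $C$. Take $q=3$, start at $e\otimes a_3$, and give the coin the successive indices $3,3,1,1,2,2,2,1,1,3$. The walker follows the word $a_1a_2a_2a_3a_3a_1a_3a_3a_2a_2=e$ and is back at $e\otimes a_3$ after ten steps, six of which are diagonal. So that count fails, but Proposition \ref{ac} shows that the conclusion drawn from it is true.
\end{rem}

\subsection{Spectral Transition}

Let $q\geq3$. Lemma \ref{examples} and Corollary \ref{pp} provide a nonempty open subset of $U(q)$ on which $U_\omega(C)$ is almost surely pure point. Proposition \ref{ac} provides one on which it is purely absolutely continuous for all $\omega$. The connected group $U(q)$ thus contains both regimes, which is the spectral transition of \cite{HJ}.

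\appendix
\section{Proof of Theorem \ref{fme}}

We keep the notation of Section \ref{secloc}. The first step holds for every $C\in U(q)$, $|z|<1$ and $0<s<1$.

\begin{prop}\label{saw}
For $u\notin X$ and $0\leq n\leq d(u,v)$,
\[
\E|R_X(v,u)|^s\leq c_s^{\,n+2}\sum\ \prod_{i=1}^n|U(u_i,u_{i-1})|^s ,
\]
where the sum runs over all sequences $u=u_0,u_1,\dots,u_n$ of distinct states outside $X$.
\end{prop}
{\bf Proof:} We use induction on $n$, for all $X$ and $u$ at once. The case $n=0$ is Lemma \ref{average}. Let $n\geq1$, so that $v\neq u$, and put $Y=X+u$. From $R_Y=\I+R_YQ_YT$ we get
\[
R_Y(v,u)=z\sum_{w\notin Y}R_Y(v,w)\,U(w,u).
\]
Lemma \ref{average} and the subadditivity of $t\mapsto t^s$ yield
\[
\E|R_X(v,u)|^s\leq c_s\sum_{w\notin Y}|U(w,u)|^s\ \E|R_Y(v,w)|^s .
\]
By (\ref{entries}), only states $w$ with $d(w,v)\geq n-1$ contribute. Apply the induction hypothesis to each $R_Y(v,w)$. \ep

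Now assume $\|C-C_\pi^\Phi\|\leq\eps$, and take $X=\emptyset$ and $n=d(u,v)$. By (\ref{entries}), at most $q^n$ sequences contribute and each factor $|U(u_i,u_{i-1})|$ is at most $1$. It is at most $\eps$ unless $u_i=\tau(u_{i-1})$, because $|C_{ba}|\leq\eps$ for $b\neq\pi(a)$.

Any $N$ consecutive steps involve $N+1$ distinct states, and these cannot all lie on one orbit of $\tau$. So at least $\lfloor n/N\rfloor$ of the factors are at most $\eps$. Since $\eps<1$ and $qc_s\eps^{s/N}=e^{-\gamma}$,
\begin{equation}\label{decay}
\E|R(v,u)|^s\leq c_s^2\,(qc_s)^n\,\eps^{s\lfloor n/N\rfloor}\leq c_s^2\,\eps^{-s}e^{-\gamma d(u,v)} .
\end{equation}

It remains to pass from $R$ to $G$. If $|\zeta|>1$, take $z=1/\zeta$. Then $(U-\zeta)^{-1}=-zR$, so $|G(v,u;\zeta)|\leq|R(v,u)|$. If $|\zeta|<1$, take $z=\overline\zeta$. Then $(U-\zeta)^{-1}=(RU)^*$, so
\[
|G(v,u;\zeta)|^s=|(RU)(u,v)|^s\leq\sum_{w:\,U(w,v)\neq0}|R(u,w)|^s .
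\]
This sum has at most $q$ terms, each with $d(u,w)\geq d(u,v)-1$. In both cases (\ref{decay}) gives the first assertion of the theorem, with $K=qc_s^2e^\gamma\eps^{-s}$. For arbitrary $C$, using the bound $\E|R(\cdot,\cdot)|^s\leq c_s^2$ of Lemma \ref{average} in place of (\ref{decay}) gives the second. \ep

\begin{thebibliography}{GVWW}

\bibitem[AM]{AM} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, {\it Commun. Math. Phys.} {\bf 157}, 245--278 (1993).

\bibitem[An]{An} P.W. Anderson, Absence of diffusion in certain random lattices, {\it Phys. Rev.} {\bf 109}, 1492--1505 (1958).

\bibitem[ABJ1]{ABJ1} J. Asch, O. Bourget, A. Joye, Dynamical localization of the Chalker-Coddington model far from transition, {\it J. Stat. Phys.} {\bf 147}, 194--205 (2012).

\bibitem[ABJ2]{ABJ2} J. Asch, O. Bourget, A. Joye, Spectral stability of unitary network models, arXiv:1502.02301 (2015).

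\bibitem[BGVW]{BGVW} J. Bourgain, F.A. Gr\"unbaum, L. Vel\'azquez, J. Wilkening, Quantum recurrence of a subspace and operator-valued Schur functions, arXiv:1302.7286 (2013).

\bibitem[CT]{CT} J.M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, {\it Commun. Math. Phys.} {\bf 34}, 251--270 (1973).

\bibitem[Gr]{Gr} G.M. Graf, Anderson localization and the space-time characteristic of continuum states, {\it J. Stat. Phys.} {\bf 75}, 337--346 (1994).

\bibitem[GVWW]{GVWW} F.A. Gr\"unbaum, L. Vel\'azquez, A.H. Werner, R.F. Werner, Recurrence for discrete time unitary evolutions, arXiv:1202.3903 (2012).

\bibitem[HJ]{HJ} E. Hamza, A. Joye, Spectral transition for random quantum walks on trees, arXiv:1212.6078 (2012); {\it Commun. Math. Phys.} {\bf 326}, 415--439 (2014). Our comparisons refer to the arXiv version.

\bibitem[HJS]{HJS} E. Hamza, A. Joye, G. Stolz, Dynamical localization for unitary Anderson models, {\it Math. Phys. Anal. Geom.} {\bf 12}, 381--444 (2009).

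\bibitem[Hu]{Hu} D. Hundertmark, A short introduction to Anderson localization, in {\it Analysis and Stochastics of Growth Processes and Interface Models}, Oxford University Press (2008).

\bibitem[J1]{J1} A. Joye, Fractional moment estimates for random unitary operators, {\it Lett. Math. Phys.} {\bf 72}, 51--64 (2005).

\bibitem[J2]{J2} A. Joye, Dynamical localization for $d$-dimensional random quantum walks, {\it Quantum Inf. Process.} {\bf 11}, 1251--1269 (2012).

\bibitem[JSW]{JSW} A. Joye, A. Schaefer, S. Warzel, Dynamical localization for general scattering quantum walks, arXiv:2602.12760 (2026).

\bibitem[Ke]{Ke} J. Kempe, Quantum random walks -- an introductory overview, {\it Contemp. Phys.} {\bf 44}, 307--327 (2003).

\bibitem[Kl]{Kl} A. Klein, Extended states in the Anderson model on the Bethe lattice, {\it Adv. Math.} {\bf 133}, 163--184 (1998).

\bibitem[Sa]{Sa} A. Schaefer, Dynamical localization and transport properties of quantum walks on the hexagonal lattice, arXiv:2503.09421 (2025).

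\bibitem[Sc]{Sc} J. Schenker, How large is large? Estimating the critical disorder for the Anderson model, arXiv:1305.6987 (2013).

\bibitem[Ta]{Ta} M. Tautenhahn, Localization criteria for Anderson models on locally finite graphs, arXiv:1008.4503 (2010).

\bibitem[Ti]{Ti} R. Tiedra de Aldecoa, Spectral and scattering properties of quantum walks on homogenous trees of odd degree, arXiv:2009.05336 (2020).

\bibitem[V-A]{V-A} S.E. Venegas-Andraca, Quantum walks: a comprehensive review, {\it Quantum Inf. Process.} {\bf 11}, 1015--1106 (2012).

\end{thebibliography}
\end{document}
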